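\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Best polynomial approximants of circular arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circular arc has no polynomial parametrization, so in geometric design it is replaced by a nearby polynomial curve. Apart from interpolants of maximal smoothness, the optimal interpolating curve has been identified only in low degrees. We determine it for every degree and every order of geometric continuity, for the Hausdorff distance as well as for the radial and simplified radial errors. It exists, it is unique, and it is obtained by collecting the zeros in the upper half-plane of one equioscillating real polynomial. In particular, the conjecture of Vavpeti\v c and \v Zagar on optimal interpolants holds. We also solve the one-sided problem and the problem with no interpolation conditions. For the latter, the least Hausdorff distance between a curve of degree $n$ and an arc of length $2\varphi\leq 2\pi$ of the unit circle is the root of an explicit equation, and is asymptotic to $(\pi\varphi/4n)^{2n}$. The proofs rest on a sharp bound for the winding of a polynomial curve inside an annulus.
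\end{abstract}

\maketitle

\section{Introduction}

The best uniform approximation of a function by polynomials is described by Chebyshev's theorem: it exists, it is unique, and it can be recognized from the oscillation of its error. The approximation of a plane curve by parametric polynomial curves is a nonlinear problem. There an equioscillating error does not imply optimality, and neither existence nor uniqueness is automatic.

The basic instance of this problem is the circular arc. Accurate approximants of low degree were constructed in \cite{DDLM}, \cite{Go}, \cite{AK}, among many other papers. Approximants of arbitrary degree appear in \cite{LM}, \cite{JKKVZ}, and \cite{JK}. The last of these gives uniform approximants in closed form for arcs and for the whole circle.

Much less is known about optimality. One usually asks for the best \emph{$G^k$ interpolant} of degree $n$, that is, the best curve $(x(t),y(t))$ having contact of order $k$ with the arc at both ends. The error is most often measured by $\max|x^2+y^2-1|$, the simplified radial error. For arcs not exceeding a semicircle, the case $(n,k)=(2,0)$ was solved in \cite{Mo}, the cases $(3,1)$ and $(4,2)$ in \cite{HK}, and the cases $(3,0)$, $(4,1)$ and $(4,0)$ in \cite{VZ1} and \cite{Va}. For $k=n-1$ there are only finitely many interpolants, and they are treated in \cite{KZ}. For the Hausdorff distance, the cases $k=n-2$, $n\leq5$ are solved in \cite{VZ2}. Optimal one-sided interpolants are studied in \cite{SVZ} for $n\leq 4$.

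Vavpeti\v c and \v Zagar conjectured that for all $n$ and $k$ the best interpolant is found among the curves for which $x^2+y^2-1$ is a multiple of a constrained Chebyshev polynomial, \cite[Conjecture 3]{VZ1}. It is pointed out in \cite{Va} that Eisele's alternation theorem \cite{Ei} gives this form of the error, provided that a best interpolant exists. The condition leads to a nonlinear system with many solutions. Deciding which of them is best already takes a long computation for quartics, and the problem is left open in \cite{Va} for higher degrees.

In this paper we solve the problem in all degrees. We fix the tolerance and maximize the angle through which the curve turns around the origin. This angle is bounded by a function of the real polynomial $R=x^2+y^2$ alone. We show that this function has a unique maximizer by varying $R$ along the divided differences $R'(t)/(t-\zeta)$, where $\zeta$ is a critical point of $R$ which may be multiple or nonreal. Variations of this kind are classical in extremal problems for polynomials. The recovery of a curve by factoring $R$ is also known, see \cite{JKKVZ}, \cite{JK}. We use neither Eisele's theorem nor any symmetry assumption on the competing curves.

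Our results fall into three groups.

(1) We find the largest possible variation of the argument of a polynomial curve of degree $n$ which stays in an annulus and has prescribed moduli, or prescribed contact with the unit circle, at its ends. We also find all extremal curves (Theorem \ref{thm-extremal}).

(2) We prove that the best $G^k$ interpolant exists and is unique, and we identify it, for each of the three error measures (Theorem \ref{thm-best}). The result covers every arc that admits an error smaller than the radius. This includes all arcs up to the semicircle if $k\leq n-2$, and all arcs up to the full circle if $k\leq n-3$. The best interpolant is symmetric and has positive curvature. The conjecture of \cite{VZ1} follows (Corollary \ref{cor-conj}), and there is a parallel result for one-sided interpolants (Theorem \ref{thm-one-sided}).

(3) For every $n\geq2$ and every arc, the full circle included, we determine the least Hausdorff distance to an arbitrary polynomial curve of degree $n$. We describe the optimal curves and obtain the exact asymptotics in $n$ (Theorem \ref{thm-free} and Corollary \ref{cor-asymp}).

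Section 3 contains the definitions and some elementary facts about the variation of the argument. The extremal problem is solved in Section 4. It is applied to interpolants in Section 5, to one-sided interpolants in Section 6, and to approximation without interpolation in Section 7. Three technical propositions from Sections 4 and 5 are proved in the appendix.

\section{Conventions and notation}

The plane is identified with $\C$. We write $\HH$ for the open upper half-plane and $I=[-1,1]$. For $0<\varphi\leq\pi$ we set
$$C_\varphi=\{e^{i\theta}\mid |\theta|\leq\varphi\}.$$
The Hausdorff distance is denoted by $d_H$, and the Chebyshev polynomial of degree $2n$ by $T_{2n}$. Zeros of polynomials are listed with multiplicities.

We fix integers $n\geq2$ and $0\leq k\leq n-1$, and put
$$m=k+1,\qquad M=2n-2m+1,\qquad w(t)=(t^2-1)^m.$$
Let $\cP_n$ be the space of complex polynomials of degree at most $n$. Its elements are regarded as plane curves with a real parameter. For $p\in\cP_n$, let $\bar p$ be the polynomial with conjugate coefficients. By $|p|^2$ we mean the real polynomial $p\bar p$.

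For $z\in\C\setminus I$, the angle under which $I$ is seen from $z$ is
$$\omega(z)=\int_{-1}^1\frac{|\im z|}{|t-z|^2}\,dt=\left|\operatorname{Arg}\frac{z-1}{z+1}\right|.$$
With $\omega(\infty)=0$, this function is continuous on the complement of $I$ in the Riemann sphere.

\section{Polynomial curves near a circle}

\subsection{Definitions}

We use the notion of geometric interpolation from \cite{VZ1}.

\begin{definition}
A curve $p\in\cP_n$ is a \emph{$G^k$ interpolant} of $C_\varphi$ if there is a smooth bijection $\rho:I\to[-\varphi,\varphi]$ with $\rho'>0$ such that $p$ and $e^{i\rho}$ have the same derivatives of orders $0,\ldots,k$ at $t=\pm1$.
\end{definition}

For such a curve $p(\pm1)=e^{\pm i\varphi}$, and $w$ divides $|p|^2-1$. The \emph{simplified radial error}, the \emph{radial error}, and the \emph{Hausdorff error} of $p\in\cP_n$ are
$$e_s(p)=\max_I\big||p|^2-1\big|,\qquad e_r(p)=\max_I\big||p|-1\big|,\qquad e_H(p)=d_H(p(I),C_\varphi).$$
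Clearly $e_H\geq e_r$. The first two errors do not distinguish $C_\varphi$ from the complementary arc. We therefore call $p$ \emph{admissible} if $p(I)$ meets the ray $[0,\infty)$, which passes through the midpoint of $C_\varphi$. This condition will turn out to be unnecessary for $e_H$, and also for $e_s$ and $e_r$ when $\varphi<\pi/2$.

\subsection{Preliminaries}

If $p\in\cP_n$ has no zeros in $I$, the total variation of its argument on $I$ is
$$V(p)=\int_{-1}^1\left|\im\frac{p'(t)}{p(t)}\right|dt.$$

\begin{definition}
Let $R$ be a real polynomial of degree at most $2n$ with no zeros in $I$. The \emph{total angle} of $R$ is
$$\Theta(R)=\frac12\sum_{R(z)=0}\omega(z)=\sum_{R(z)=0,\ z\in\HH}\omega(z).$$
\end{definition}

The $2n$ zeros of $R$ on the Riemann sphere depend continuously on $R$. Hence $\Theta$ is continuous, also at polynomials of degree less than $2n$.

\begin{lemma}\label{lem-upper}
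If $p\in\cP_n$ has no zeros in $I$, then $V(p)\leq\Theta(|p|^2)$. Equality holds if and only if all nonreal zeros of $p$ lie on the same side of the real axis.
\end{lemma}

\begin{proof}
For $t\in I$ we have
$$\im\frac{p'(t)}{p(t)}=\sum_{p(z)=0}\frac{\im z}{|t-z|^2}.$$
Apply the triangle inequality and integrate over $I$.
\end{proof}

\begin{lemma}\label{lem-lower}
Let $p\in\cP_n$ have no zeros in $I$, and let $p(\pm1)=e^{\pm i\varphi}$.
\begin{itemize}
\item[(i)] If $p$ is admissible, then $V(p)\geq2\varphi$.
\item[(ii)] If $p$ is not admissible, then $V(p)\geq2\pi-2\varphi$.
\item[(iii)] If $p$ is not admissible and $e_H(p)<1$, then $V(p)>2\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
Each end of the curve is at angular distance $\varphi$ from the positive axis, which gives (i).

If $p$ is not admissible, it has a continuous argument with values in $(0,2\pi)$. This argument starts at $2\pi-\varphi$ and ends at $\varphi$, which gives (ii). Let $[A,B]$ be its range. Since both $A$ and $B$ are attained,
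$$V(p)\geq2(B-A)-(2\pi-2\varphi).$$
Thus (iii) follows if $B-A>\pi$. Suppose that $B-A\leq\pi$, and put $\mu=(A+B)/2$. Then $p(I)$ lies in the half-plane $\re(e^{-i\mu}z)\geq0$. From $0<A\leq\varphi$ and $2\pi-\varphi\leq B<2\pi$ we get $|\mu-\pi|<\varphi$. So $-e^{i\mu}$ is a point of $C_\varphi$ at distance at least $1$ from $p(I)$, contrary to $e_H(p)<1$.
\end{proof}

\subsection{Alternating polynomials}

Let $0<\alpha<\beta$.

\begin{definition}\label{def-alt}
A real polynomial $R$ of degree $2n$ with positive leading coefficient is \emph{$(\alpha,\beta)$-alternating of order $m$} if
\begin{itemize}
\item[(i)] $\alpha\leq R\leq\beta$ on $I$;
\item[(ii)] $R'=(t^2-1)^{m-1}S$, where the polynomial $S$ has $M$ simple zeros in $(-1,1)$;
\item[(iii)] the value of $R$ at each zero of $S$ is $\alpha$ or $\beta$.
\end{itemize}
\end{definition}

Note that $\deg S=M$. The next lemma is the usual Chebyshev comparison argument.

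\begin{lemma}\label{lem-alt}
Let $R$ be $(\alpha,\beta)$-alternating of order $m$. Let $\widetilde R\neq R$ be a real polynomial of degree at most $2n$ such that $\alpha\leq\widetilde R\leq\beta$ on $I$ and $w$ divides $R-\widetilde R$. Then the coefficient of $t^{2n}$ in $\widetilde R$ is smaller than that in $R$. In particular, $\widetilde R$ is not $(\alpha,\beta)$-alternating of order $m$.
\end{lemma}

\begin{proof}
Let $c_1<\cdots<c_M$ be the zeros of $S$, and write $R-\widetilde R=wh$, where $\deg h\leq M-1$. The sign of $R''(c_i)$ is $(-1)^{m-1+M-i}$. We have $R(c_i)=\alpha$ when this sign is positive, and $R(c_i)=\beta$ when it is negative. Since $w(c_i)$ has sign $(-1)^m$, we obtain $(-1)^{M-i}h(c_i)\geq0$. The coefficient of $t^{M-1}$ in $h$ equals
$$\sum_{i=1}^M\frac{h(c_i)}{\prod_{j\neq i}(c_i-c_j)}.$$
All terms are nonnegative, and they are not all zero because $h\neq0$. The last assertion follows by exchanging $R$ and $\widetilde R$.
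\end{proof}

An alternating polynomial $R$ has no critical points outside $I$, so $R\geq\alpha$ on $\R$. Let $c$ be its leading coefficient and let $x_j+iy_j$, $1\leq j\leq n$, be its zeros in $\HH$. We associate with $R$ the curve
\begin{equation}\label{eq-factor}
p_R(t)=\sqrt c\,\prod_{j=1}^n\big(y_j+i(t-x_j)\big).
\end{equation}
It satisfies $|p_R|^2=R$, and it has the continuous argument
\begin{equation}\label{eq-arg}
\theta_R(t)=\sum_{j=1}^n\arctan\frac{t-x_j}{y_j}.
\end{equation}
We have $\theta_R'>0$ and $\theta_R(1)-\theta_R(-1)=\Theta(R)$. If $R$ is even, then $\theta_R$ is odd and $\bar p_R(t)=p_R(-t)$. By the Gauss--Lucas theorem the zeros of $p_R'$ lie in $\HH$. Hence $\im(p_R''/p_R')>0$ on $\R$, that is, $p_R$ has positive curvature.

\section{The extremal problem}\label{sec-extremal}

Let $0<\alpha<\beta$ and $u_-,u_+\in[\alpha,\beta]$. \emph{We always assume that $u_-=u_+=1$ or that $m=1$.} Let $\ell$ be the affine function with $\ell(\pm1)=\sqrt{u_\pm}$. Denote by $\cK$ the set of real polynomials $R$ of degree at most $2n$ such that
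$$R\geq0\ \text{ on }\R,\qquad \alpha\leq R\leq\beta\ \text{ on }I,\qquad w\ \text{ divides }\ R-\ell^2.$$
This set is convex and compact, and it contains $\ell^2$. Therefore $\Theta$ attains its maximum on $\cK$. Our aim is to find the maximizer.

\subsection{The first variation}

We call $R$ \emph{nondegenerate} if $\deg R=2n$ and $R>0$ on $\R$. This is an open condition on polynomials of degree at most $2n$. The next two propositions are proved in \S\ref{app-variation} and \S\ref{app-nondeg}.

\begin{proposition}\label{prop-variation}
Let $R$ be nondegenerate, and let $\delta$ be a real polynomial of degree at most $2n$ with $\delta(\pm1)=0$. Then the derivative of $\Theta(R+s\delta)$ at $s=0$ equals
$$L_R(\delta):=\frac1\pi\int_{-\infty}^\infty\frac{\delta(t)}{(t^2-1)R(t)}\,dt.$$
\end{proposition}

\begin{proposition}\label{prop-nondeg}
If $\cK$ contains a nondegenerate polynomial, then every maximizer of $\Theta$ on $\cK$ is nondegenerate.
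\end{proposition}

\subsection{Divided differences at critical points}

For a nondegenerate $R\in\cK$ we write $R'=(t^2-1)^{m-1}S$, so that $S$ is a real polynomial of degree $M$. The following lemma is the main step.

\begin{lemma}\label{lem-key}
Let $R\in\cK$ be nondegenerate, and let $Z$ be a set of real zeros of $S$. Suppose that $L_R(wg)=0$ for every real polynomial $g$ of degree at most $M-1$ which vanishes on $Z$. Then all complex zeros of $S$ are simple and belong to $Z$.
\end{lemma}

\begin{proof}
By taking real and imaginary parts, we see that the hypothesis also holds for complex $g$. Suppose that $\zeta$ is a zero of $S$ which is multiple or does not belong to $Z$. Since $S$ is real, we may assume that $\im\zeta\leq0$. The polynomial $g=S/(t-\zeta)$ has degree $M-1$ and vanishes on $Z$. Therefore
$$0=L_R(wg)=\frac1\pi\int_{-\infty}^\infty\frac{R'(t)}{(t-\zeta)R(t)}\,dt.$$
As $R'(\zeta)=0$, the only poles of the integrand are the zeros of $R$. The integrand is $O(t^{-2})$ at infinity. If $z_1,\ldots,z_n$ are the zeros of $R$ in $\HH$, the residue theorem gives
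$$L_R(wg)=2i\sum_{j=1}^n\frac1{z_j-\zeta},\qquad \re L_R(wg)=2\sum_{j=1}^n\frac{\im(z_j-\zeta)}{|z_j-\zeta|^2}>0.$$
This is a contradiction.
\end{proof}

\subsection{The maximal total angle}

We will use the following consequence of compactness. If $f$ and $h$ are continuous on $I$, $f\geq0$, and $h>0$ at the zeros of $f$, then $f+sh\geq0$ on $I$ for all small $s>0$.

\begin{theorem}\label{thm-extremal}
Assume that $\alpha<u_\pm<\beta$.
\begin{itemize}
\item[(i)] The set $\cK$ contains exactly one polynomial $R^*$ which is $(\alpha,\beta)$-alternating of order $m$. It is the unique maximizer of $\Theta$ on $\cK$.
\item[(ii)] If $p\in\cP_n$ and $|p|^2\in\cK$, then $V(p)\leq\Theta(R^*)$. Equality holds if and only if $p$ is $p_{R^*}$ or $\bar p_{R^*}$ multiplied by a constant of modulus one.
\end{itemize}
\end{theorem}

\begin{proof}
For small $a>0$, the polynomial
$$R_0=\ell^2+a\,w\,(1+t^2)^{n-m}$$
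is a nondegenerate element of $\cK$, and $\alpha<R_0<\beta$ on $I$. Let $R$ be a maximizer. It is nondegenerate by Proposition \ref{prop-nondeg}. Put
$$Z=\{t\in I\mid R(t)=\alpha\text{ or }R(t)=\beta\}.$$
The points of $Z$ are interior extrema of $R$, so they are zeros of $S$.

Let $g$ be a real polynomial of degree at most $M-1$ which vanishes on $Z$, and let $\eta>0$. Each of the polynomials
$$\delta_\pm=\pm wg+\eta(R_0-R)$$
is divisible by $w$. On $I$ it is positive where $R=\alpha$ and negative where $R=\beta$. Since nondegeneracy is an open condition, $R+s\delta_\pm\in\cK$ for small $s>0$. Thus $L_R(\delta_\pm)\leq0$ by Proposition \ref{prop-variation}. Letting $\eta\to0$, we obtain $L_R(wg)=0$.

By Lemma \ref{lem-key}, $R$ is alternating of order $m$. By Lemma \ref{lem-alt}, $\cK$ has at most one such element. This proves (i). Part (ii) follows from (i) and Lemma \ref{lem-upper}, because $R^*$ has no real zeros.
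\end{proof}

\begin{remark}
By Lemma \ref{lem-alt}, $R^*$ has the largest coefficient of $t^{2n}$ among all polynomials of degree at most $2n$ with the given bounds on $I$ and the given conditions at $\pm1$. So the maximizer of the nonlinear function $\Theta$ is also the solution of a linear program.
\end{remark}

\section{Best geometric interpolants}\label{sec-best}

\emph{In this section $u_\pm=1$, and $e$ is one of the errors $e_s,e_r,e_H$.} For $0<\varepsilon<1$ put
$$(\alpha,\beta)=\begin{cases}(1-\varepsilon,\ 1+\varepsilon)&\text{if }e=e_s,\\
\big((1-\varepsilon)^2,\ (1+\varepsilon)^2\big)&\text{if }e=e_r\text{ or }e=e_H.\end{cases}$$
Let $\cK_\varepsilon$ be the corresponding set $\cK$. If $p$ is a $G^k$ interpolant with $e(p)\leq\varepsilon$, then $|p|^2\in\cK_\varepsilon$. Let $R_\varepsilon$ be the alternating element of $\cK_\varepsilon$. By uniqueness it is even. We set
$$p_\varepsilon=p_{R_\varepsilon},\qquad \Phi(\varepsilon)=\tfrac12\Theta(R_\varepsilon)=\theta_{R_\varepsilon}(1).$$

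\begin{lemma}\label{lem-phi}
The function $\Phi$ is continuous and strictly increasing, and $\Phi(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
If $\varepsilon<\varepsilon'$, then $R_\varepsilon$ belongs to $\cK_{\varepsilon'}$ and differs from $R_{\varepsilon'}$. Hence $\Phi(\varepsilon)<\Phi(\varepsilon')$.

As $\varepsilon'\to\varepsilon$, the polynomials $R_{\varepsilon'}$ stay bounded and their limit points lie in $\cK_\varepsilon$. This gives $\limsup\Phi(\varepsilon')\leq\Phi(\varepsilon)$. For $0<\lambda<1$, the polynomial $1+\lambda(R_\varepsilon-1)$ lies in $\cK_{\varepsilon'}$ for all $\varepsilon'$ near $\varepsilon$. Letting $\lambda\to1$, we get $\liminf\Phi(\varepsilon')\geq\Phi(\varepsilon)$. Finally, $R_\varepsilon\to1$ as $\varepsilon\to0$, and $\Theta(1)=0$.
\end{proof}

Let $\Phi_{\max}=\lim_{\varepsilon\to1}\Phi(\varepsilon)$. The following bounds are proved in \S\ref{app-range}.

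\begin{proposition}\label{prop-range}
We have $\Phi_{\max}>\pi/2$ if $k\leq n-2$, and $\Phi_{\max}>\pi$ if $k\leq n-3$.
\end{proposition}

\begin{theorem}\label{thm-best}
Let $0<\varphi\leq\pi$. Consider all $G^k$ interpolants of $C_\varphi$ in $\cP_n$ if $e=e_H$ or $\varphi<\pi/2$, and the admissible ones otherwise.
\begin{itemize}
\item[(i)] If $\varphi<\Phi_{\max}$, then the minimum of $e$ on these curves exists and equals the unique $\varepsilon\in(0,1)$ with $\Phi(\varepsilon)=\varphi$.
\item[(ii)] This minimum is attained only by $p_\varepsilon$, except that for $k=0$ and $\varphi=\pi$ it is also attained by the reversed curve $p_\varepsilon(-t)$. The curve $p_\varepsilon$ is symmetric about the real axis and has positive curvature.
\item[(iii)] If $\varphi\geq\Phi_{\max}$, then $e\geq1$ on all these curves.
\end{itemize}
\end{theorem}

\begin{proof}
Let $p$ be one of the curves under consideration, and suppose that $e(p)\leq\varepsilon'$ for some $\varepsilon'\in(0,1)$. Then $p$ has no zeros in $I$. Lemma \ref{lem-lower} and Theorem \ref{thm-extremal} give
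\begin{equation}\label{eq-chain}
2\varphi\leq V(p)\leq2\Phi(\varepsilon').
\end{equation}
This proves (iii). In the situation of (i), it shows that $e(p)\geq\varepsilon$.

Now let $\Phi(\varepsilon)=\varphi$. The function $\rho=\theta_{R_\varepsilon}$ maps $I$ onto $[-\varphi,\varphi]$, and $\rho'>0$. We have $p_\varepsilon=\sqrt{R_\varepsilon}\,e^{i\rho}$, and $\sqrt{R_\varepsilon}-1$ vanishes to order $k+1$ at $\pm1$. Hence $p_\varepsilon$ is an admissible $G^k$ interpolant. The radial projection is a bijection from $p_\varepsilon(I)$ onto $C_\varphi$, so $e_H(p_\varepsilon)=e_r(p_\varepsilon)$. Since $R_\varepsilon$ attains $\alpha$ or $\beta$ on $I$, we get $e(p_\varepsilon)=\varepsilon$. This proves (i).

If $e(p)=\varepsilon$, then \eqref{eq-chain} with $\varepsilon'=\varepsilon$ consists of equalities. By Theorem \ref{thm-extremal}(ii), $p(t)=cp_\varepsilon(t)$ or $p(t)=cp_\varepsilon(-t)$ with $|c|=1$. In the first case $p(1)=e^{i\varphi}$ forces $c=1$. In the second case the argument of $p$ has negative derivative at $\pm1$, so $k=0$. The values $p(\pm1)$ then give $c=e^{2i\varphi}=e^{-2i\varphi}$. Thus either $\varphi=\pi$ and $c=1$, or $\varphi=\pi/2$ and $c=-1$. In the latter case $p(I)$ lies in the closed left half-plane and avoids $0$. Such a curve is not admissible and has $e_H(p)\geq1$, so it is excluded. The symmetry and the sign of the curvature were noted after \eqref{eq-arg}.
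\end{proof}

Let $\mu_{n,k}$ be the least uniform norm on $I$ of a monic real polynomial of degree $2n$ divisible by $w$. Apply Lemma \ref{lem-alt} to $R_\varepsilon$ for $e=e_s$. It shows that this norm is attained by a unique polynomial $W_{n,k}$, and that
\begin{equation}\label{eq-W}
R_\varepsilon=1+\frac{\varepsilon}{\mu_{n,k}}W_{n,k}.
\end{equation}
Up to sign, $W_{n,k}$ is the polynomial denoted by $p^*_{2n,k}$ in \cite{VZ1}. We obtain \cite[Conjecture 3]{VZ1}, together with the choice of the optimal solution.

\begin{corollary}\label{cor-conj}
Let $0<\varphi\leq\pi/2$ and $k\leq n-2$. The error $e_s$ attains its minimum on the set of all $G^k$ interpolants of $C_\varphi$ in $\cP_n$. Every minimizer $p$ satisfies $|p|^2-1=CW_{n,k}$, with the least value of $|C|$ that occurs among interpolants of this form. Exactly one minimizer is admissible, and all its zeros lie in $\HH$.
\end{corollary}

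\begin{proof}
For $\varphi<\pi/2$, combine Proposition \ref{prop-range}, Theorem \ref{thm-best} and \eqref{eq-W}. For $\varphi=\pi/2$, inequality \eqref{eq-chain} holds for nonadmissible curves as well, by Lemma \ref{lem-lower}(ii). The proof of the theorem then gives only one additional minimizer, the mirror image $-p_\varepsilon(-t)$ for $k=0$.
\end{proof}

For $k=n-1$ the conjecture imposes no condition, because $|p|^2-1$ is a multiple of $W_{n,n-1}=w$ for every interpolant.

\begin{corollary}
Fix $n$ and $k$. As $\varphi\to0$, the least simplified radial error is asymptotic to
$$\mu_{n,k}\Big(\varphi\sin\frac{\pi}{2n}\Big)^{2n},$$
and the least Hausdorff error is asymptotic to half of this quantity.
\end{corollary}

\begin{proof}
Put $v_j=(2j-1)\pi/(2n)$ and $b=(\mu_{n,k}/\varepsilon)^{1/2n}$. By \eqref{eq-W}, as $\varepsilon\to0$ the zeros of $R_\varepsilon$ in $\HH$ are $b(e^{iv_j}+o(1))$, $1\leq j\leq n$. Since $\omega(z)\sim2|\im z|/|z|^2$ for large nonreal $z$, we get
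$$\Phi(\varepsilon)\sim\frac1b\sum_{j=1}^n\sin v_j=\frac1{b\sin(\pi/2n)}.$$
This is the first assertion. The second follows from $|e_s-2e_r|\leq e_r^2$, since the minima of $e_r$ and $e_H$ coincide.
\end{proof}

\subsection{Example}\label{sec-example}

Let $k=0$, and keep the notation $v_j=(2j-1)\pi/(2n)$. Then
$$R_\varepsilon(t)=\frac{\beta+\alpha}2+\frac{\beta-\alpha}2\,T_{2n}(\zeta t),$$
where $\zeta\in(\cos\frac\pi{2n},1)$ is determined by $R_\varepsilon(1)=1$. Indeed, this polynomial lies in $\cK_\varepsilon$ and is alternating of order $1$. Define $\eta>0$ by $\cosh2n\eta=(\beta+\alpha)/(\beta-\alpha)$. The zeros of $R_\varepsilon$ in $\HH$ are $\zeta^{-1}\cos(v_j-i\eta)$. So the best $G^0$ interpolant of any degree is given by \eqref{eq-factor} and by the single equation
\begin{equation}\label{eq-G0}
\sum_{j=1}^n\arctan\frac{\zeta-\cos v_j\cosh\eta}{\sin v_j\sinh\eta}=\varphi.
\end{equation}
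Here
\begin{align*}
\varepsilon&=\frac1{\cosh2n\eta},&\zeta&=\cos\frac\pi{4n}&&\text{for }e_s,\\
\varepsilon&=e^{-2n\eta},&\zeta&=\cos\frac{\arccos(-\varepsilon/2)}{2n}&&\text{for }e_r\text{ and }e_H.
\end{align*}
For the semicircle and $e=e_s$, equation \eqref{eq-G0} gives $\varepsilon\approx0.2071$ for $n=2$ and $\varepsilon\approx7.977\cdot10^{-3}$ for $n=3$, in agreement with the tables in \cite{Va}. For $n=5$, the first degree not covered there, it gives $\varepsilon\approx1.50\cdot10^{-6}$.

\section{One-sided interpolants}

An interpolant $p$ is \emph{outer} if $|p|\geq1$ on $I$, and \emph{inner} if $|p|\leq1$ on $I$; see \cite{SVZ}. \emph{In this section $k\leq n-2$ and $u_\pm=1$.} In the outer case we take $(\alpha,\beta)=(1,(1+\varepsilon)^2)$ with $\varepsilon>0$, and we let $m'$ be the even number among $m,m+1$. In the inner case we take $(\alpha,\beta)=((1-\varepsilon)^2,1)$ with $0<\varepsilon<1$, and we let $m'$ be the odd number among $m,m+1$.

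\begin{lemma}\label{lem-one-sided}
In both cases $\Theta$ has a unique maximizer $R_\varepsilon$ on $\cK$. It is $(\alpha,\beta)$-alternating of order $m'$.
\end{lemma}

\begin{proof}
Put $\kappa=(-1)^m$ in the outer case and $\kappa=(-1)^{m+1}$ in the inner case. For $R=1+wq$, the bound by $1$ on $I$ is equivalent to $\kappa q\geq0$ on $I$. Let $b\neq1$ be the other bound. Set
$$q_0=\begin{cases}(1+t^2)^{n-m}&\text{if }\kappa=1,\\ (t^2-2)(1+t^2)^{n-m-1}&\text{if }\kappa=-1.\end{cases}$$
Then $\kappa q_0>0$ on $I$. For small $a>0$, the polynomial $R_0=1+awq_0$ is a nondegenerate element of $\cK$ which does not take the value $b$ on $I$.

Let $R=1+wq$ be a maximizer. It is nondegenerate by Proposition \ref{prop-nondeg}. Put
$$Z=\{t\in I\mid q(t)=0\text{ or }R(t)=b\}.$$
An interior point of $Z$ is an extremum of $R$. At an endpoint belonging to $Z$, the polynomial $R-1$ vanishes to order at least $m+1$. Thus $S$ vanishes on $Z$.

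Let $g$ and $\delta_\pm$ be as in the proof of Theorem \ref{thm-extremal}. At the zeros of $q$ in $I$ we have $\kappa\,\delta_\pm/w=\eta a\kappa q_0>0$. At the points of $I$ where $R=b$ we have $\delta_\pm=\eta(R_0-b)$. Hence $R+s\delta_\pm\in\cK$ for small $s>0$, and $L_R(wg)=0$ as before. By Lemma \ref{lem-key}, all zeros of $S$ are simple and lie in $Z$.

Consequently $R-1$ has a zero of order $m$ or $m+1$ at each endpoint. Also $R$ has no critical points outside $I$, so $R>1$ on $\R\setminus I$. The two orders are therefore even in the outer case and odd in the inner case. So both equal $m'$, and $R$ is alternating of order $m'$. Uniqueness follows from Lemma \ref{lem-alt}, applied with $m'$ in place of $m$.
\end{proof}

Multiplying $R-1$ by a positive constant preserves alternation, with rescaled bounds, as long as the lower bound stays positive. By Lemma \ref{lem-alt} it follows that $R_\varepsilon=1+(\beta-\alpha)Q$ for a polynomial $Q$ independent of $\varepsilon$. Hence $\Phi(\varepsilon)=\frac12\Theta(R_\varepsilon)$ is continuous and tends to $0$ with $\varepsilon$. By Lemma \ref{lem-one-sided}, $\Phi$ is strictly increasing and $R_\varepsilon$ is even.

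\begin{theorem}\label{thm-one-sided}
Let $0<\varphi\leq\pi$, and consider the admissible outer (respectively, inner) $G^k$ interpolants of $C_\varphi$ in $\cP_n$ which have no zeros in $I$. Such curves exist if and only if $\varphi=\Phi(\varepsilon)$ for some $\varepsilon$. In that case $p_{R_\varepsilon}$ minimizes each of $e_s,e_r,e_H$ among them, and it is the only minimizer, up to reversal when $k=0$ and $\varphi=\pi$. It is a $G^{m'-1}$ interpolant, and its Hausdorff error is $\varepsilon$.
\end{theorem}

\begin{proof}
If $p$ is such a curve and $\varepsilon'=e_r(p)$, then Lemmas \ref{lem-upper}, \ref{lem-lower}(i) and \ref{lem-one-sided} give \eqref{eq-chain}. The rest of the proof of Theorem \ref{thm-best} applies unchanged and proves the assertions for $e_r$. On the curves considered, $e_s$ is a strictly increasing function of $e_r$. Finally $e_H\geq e_r$, with equality for $p_{R_\varepsilon}$.
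\end{proof}

\section{Approximation without interpolation}

We now drop all conditions at the endpoints and determine
$$E_n(\varphi)=\inf_{q\in\cP_n}d_H(q(I),C_\varphi).$$
For $0<\varepsilon<1$ write $\varepsilon=e^{-2n\eta}$. As in \S\ref{sec-example}, the zeros in $\HH$ of the polynomial $1+\varepsilon^2+2\varepsilon T_{2n}$ are $x_j+iy_j$, where
$$x_j=\cos v_j\cosh\eta,\qquad y_j=\sin v_j\sinh\eta,\qquad v_j=\frac{(2j-1)\pi}{2n}.$$
Set
$$P_\varepsilon(s)=2^n\sqrt\varepsilon\,\prod_{j=1}^n\big(y_j+i(s-x_j)\big).$$
The modulus and the argument of $P_\varepsilon(s)$ are
$$r_\varepsilon(s)=\sqrt{1+\varepsilon^2+2\varepsilon T_{2n}(s)},\qquad \theta_\varepsilon(s)=\sum_{j=1}^n\arctan\frac{s-x_j}{y_j}.$$
On $J=[\cos\frac\pi{2n},1]$, the function $r_\varepsilon$ increases from $1-\varepsilon$ to $1+\varepsilon$. Let $\sigma$ be its inverse on this interval.

\begin{lemma}\label{lem-annulus}
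Let $q\in\cP_n$ satisfy $1-\varepsilon\leq|q|\leq1+\varepsilon$ on $I$, and put $\sigma_\pm=\sigma(|q(\pm1)|)$. Then
$$V(q)\leq\theta_\varepsilon(\sigma_-)+\theta_\varepsilon(\sigma_+).$$
Suppose that equality holds and that $\sigma_\pm$ are interior points of $J$. Let $\lambda$ be the affine function with $\lambda(\pm1)=\pm\sigma_\pm$. Then $q$ or $\bar q$ equals $cP_\varepsilon\circ\lambda$ with $|c|=1$.
\end{lemma}

\begin{proof}
First let $\sigma_\pm$ be interior points. We apply Theorem \ref{thm-extremal} with $m=1$, $\alpha=(1-\varepsilon)^2$, $\beta=(1+\varepsilon)^2$ and $u_\pm=|q(\pm1)|^2$. All $2n-1$ critical points of $T_{2n}$ lie in $(-\sigma_-,\sigma_+)$. Hence $R^*=|P_\varepsilon\circ\lambda|^2$, and
$$\Theta(R)\leq\theta_\varepsilon(\sigma_-)+\theta_\varepsilon(\sigma_+)\qquad\text{for all }R\in\cK.$$
Both assertions follow in this case. In general, apply the last inequality to $R=1+a(|q|^2-1)$, with its own endpoint values, for $0<a<1$. Then let $a\to1$ and use Lemma \ref{lem-upper}.
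\end{proof}

For $|r-1|\leq\varepsilon$, the points of the unit circle within distance $\varepsilon$ of $re^{i\vartheta}$ are the points $e^{i\psi}$ with $|\psi-\vartheta|\leq\gamma_\varepsilon(r)$, where
$$\gamma_\varepsilon(r)=\arccos\frac{r^2+1-\varepsilon^2}{2r}\leq\arcsin\varepsilon.$$
Define
\begin{equation}\label{eq-Lambda}
\Lambda_n(\varepsilon)=\max_{s\in J}\Big(\theta_\varepsilon(s)+\gamma_\varepsilon\big(r_\varepsilon(s)\big)\Big).
\end{equation}
For every $q$ as in Lemma \ref{lem-annulus} we then have
\begin{equation}\label{eq-cover}
V(q)+\gamma_\varepsilon(|q(-1)|)+\gamma_\varepsilon(|q(1)|)\leq2\Lambda_n(\varepsilon).
\end{equation}

\begin{lemma}\label{lem-Lambda}
The maximum in \eqref{eq-Lambda} is attained only in the interior of $J$. The function $\Lambda_n$ is continuous and strictly increasing, and its range contains $(0,\pi]$.
\end{lemma}

\begin{proof}
The second summand in \eqref{eq-Lambda} vanishes at both ends of $J$, and the first is strictly increasing. This excludes the left endpoint. Since $r_\varepsilon'(1)>0$, the second summand is asymptotic to a positive multiple of $\sqrt{1-s}$ as $s\to1$. The first summand is smooth, so the right endpoint is excluded too.

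Continuity is clear from the formulas. Let $s^*$ be a point of maximum for $\varepsilon$, and let $\varepsilon<\varepsilon'<1$. Apply \eqref{eq-cover}, with $\varepsilon'$ in place of $\varepsilon$, to $q(t)=P_\varepsilon(s^*t)$. As $\gamma_{\varepsilon'}(r)>\gamma_\varepsilon(r)$, we get $\Lambda_n(\varepsilon)<\Lambda_n(\varepsilon')$.

The identity $\frac{\cos u-1}{\cos u+1}=-\tan^2\frac u2$ gives $\omega(x_j+iy_j)=2\arctan(\sin v_j/\sinh\eta)$. Therefore
\begin{equation}\label{eq-theta1}
\theta_\varepsilon(1)=\sum_{j=1}^n\arctan\frac{\sin v_j}{\sinh\eta},\qquad 0\leq\Lambda_n(\varepsilon)-\theta_\varepsilon(1)\leq\arcsin\varepsilon.
\end{equation}
So $\Lambda_n(\varepsilon)\to0$ as $\varepsilon\to0$. Now fix an interior point $s$ of $J$ and let $\varepsilon\to1$. Then $x_j\to\cos v_j<s$ and $y_j\to0$, so $\theta_\varepsilon(s)\to n\pi/2\geq\pi$. Also $r_\varepsilon(s)$ tends to some $r\in(0,2)$, and $\gamma_\varepsilon(r_\varepsilon(s))\to\arccos(r/2)>0$. Hence $\Lambda_n(\varepsilon)>\pi$ for $\varepsilon$ near $1$.
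\end{proof}

\begin{theorem}\label{thm-free}
Let $n\geq2$ and $0<\varphi\leq\pi$. Let $\varepsilon\in(0,1)$ be the unique solution of $\Lambda_n(\varepsilon)=\varphi$.
\begin{itemize}
\item[(i)] We have $E_n(\varphi)=\varepsilon$. The infimum is attained by $P_\varepsilon(s^*t)$, where $s^*$ is any point of maximum in \eqref{eq-Lambda}.
\item[(ii)] Every optimal curve has the form $cP_\varepsilon(at+b)$ with $a,b\in\R$, $a\neq0$ and $|c|=1$. If $\varphi<\pi$, one can take $c=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The argument of $P_\varepsilon(s^*t)$, $t\in I$, fills the interval $[-\theta_\varepsilon(s^*),\theta_\varepsilon(s^*)]$, which is contained in $[-\varphi,\varphi]$. Each point of this curve is within $\varepsilon$ of its radial projection. The remaining points of $C_\varphi$ are within $\varepsilon$ of an end of the curve, because $\varphi=\theta_\varepsilon(s^*)+\gamma_\varepsilon(r_\varepsilon(s^*))$. Thus the Hausdorff error of this curve is at most $\varepsilon$.

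Conversely, let $q\in\cP_n$ and $e_H(q)\leq\varepsilon'$, where $0<\varepsilon'\leq\varepsilon$. Then $\big||q|-1\big|\leq\varepsilon'$ on $I$. Let $\vartheta$ be a continuous argument of $q$, and set
$$A=\min_I\big(\vartheta-\gamma_{\varepsilon'}(|q|)\big),\qquad B=\max_I\big(\vartheta+\gamma_{\varepsilon'}(|q|)\big).$$
Every point of $C_\varphi$ is within $\varepsilon'$ of $q(I)$. Hence
\begin{equation}\label{eq-inclusion}
C_\varphi\subset\{e^{i\psi}\mid A\leq\psi\leq B\},
\end{equation}
and so $B-A\geq2\varphi$. Let $A$ and $B$ be attained at $t_-$ and $t_+$. Let $\tau$ be the affine function with $\tau(\pm1)=t_\pm$, and put $q_1=q\circ\tau$. Since $\vartheta(t_+)-\vartheta(t_-)\leq V(q_1)$, inequality \eqref{eq-cover} gives
$$2\varphi\leq B-A\leq V(q_1)+\gamma_{\varepsilon'}(|q_1(-1)|)+\gamma_{\varepsilon'}(|q_1(1)|)\leq2\Lambda_n(\varepsilon').$$
By Lemma \ref{lem-Lambda}, $\varepsilon'=\varepsilon$. This proves (i), and it shows that all the inequalities above are equalities.

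In particular, the numbers $\sigma_\pm$ attached to $q_1$ are points of maximum in \eqref{eq-Lambda}, so they are interior to $J$. Equality holds in Lemma \ref{lem-annulus}, so $V(q_1)>0$ and $\tau$ is not constant. Moreover, the argument of $q_1$ is nondecreasing. It follows that $q_1=cP_\varepsilon\circ\lambda$ with $|c|=1$, and $q$ has the required form. The set on the right of \eqref{eq-inclusion} is now $cC_\varphi$. For $\varphi<\pi$ this forces $c=1$.
\end{proof}

\begin{corollary}\label{cor-asymp}
For fixed $\varphi\in(0,\pi]$ and $n\to\infty$,
$$E_n(\varphi)=\Big(\frac{\pi\varphi}{4n}\Big)^{2n}\Big(1+O\Big(\frac1n\Big)\Big).$$
In particular, the least Hausdorff distance between the unit circle and a polynomial curve of degree $n$ is asymptotic to $(\pi^2/4n)^{2n}$.
\end{corollary}

\begin{proof}
Let $\varepsilon=E_n(\varphi)=e^{-2n\eta}$. By \eqref{eq-theta1}, $\theta_\varepsilon(1)\leq\pi$. We have $\arctan x\geq\frac\pi4\min(x,1)$ for $x\geq0$, and $\sum_j\sin v_j=1/\sin\frac\pi{2n}\geq2n/\pi$. These imply $\max(1,\sinh\eta)\geq n/(2\pi)$. So for large $n$ we have $\sinh\eta\geq n/(2\pi)$, and in particular $\varepsilon=O(n^{-2})$. Using \eqref{eq-theta1} again, we obtain
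$$\varphi=\frac{1+O(n^{-2})}{\sin(\pi/2n)\sinh\eta}+O(n^{-2}).$$
Thus $e^\eta=\frac{4n}{\pi\varphi}(1+O(n^{-2}))$. It remains to raise this to the power $-2n$.
\end{proof}

\section{Appendix}

Here we prove Propositions \ref{prop-variation}, \ref{prop-nondeg} and \ref{prop-range}.

\subsection{Proof of Proposition \ref{prop-variation}}\label{app-variation}

Let $\Gamma$ be a positively oriented simple contour in $\HH$ enclosing the zeros of $R$ in $\HH$. For small $s$, the polynomial $R_s=R+s\delta$ is nondegenerate and its zeros in $\HH$ are also enclosed by $\Gamma$. The principal branch of $F(z)=\log\frac{z-1}{z+1}$ is holomorphic on $\HH$, where $\im F=\omega$ and $F'(z)=2/(z^2-1)$. Hence
$$\Theta(R_s)=\im\frac1{2\pi i}\int_\Gamma F\,\frac{R_s'}{R_s}\,dz.$$
Differentiating at $s=0$ and integrating by parts, we get
$$\frac d{ds}\Theta(R_s)\Big|_{s=0}=\im\frac1{2\pi i}\int_\Gamma F\Big(\frac\delta R\Big)'dz=\re\frac1\pi\int_\Gamma\frac{\delta(z)\,dz}{(z^2-1)R(z)}.$$
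The last integrand has no real poles, since $\delta(\pm1)=0$, and it is $O(z^{-2})$ at infinity. So $\Gamma$ may be replaced by the real axis, where the integrand is real. \qed

\subsection{Proof of Proposition \ref{prop-nondeg}}\label{app-nondeg}

Let $R_0\in\cK$ be nondegenerate, and let $R\in\cK$ fail to be nondegenerate. Since $R\geq0$ on $\R$, either $R$ has a real zero of multiplicity at least two, necessarily outside $I$, or $\deg R\leq2n-2$.

For $0<s\leq\frac12$, the polynomial $R_s=(1-s)R+sR_0$ is a nondegenerate element of $\cK$. By Proposition \ref{prop-variation},
$$\frac d{ds}\Theta(R_s)=\frac1\pi\int_{-\infty}^\infty\frac{R_0-R}{(t^2-1)R_s}\,dt.$$
Choose a compact interval $N$ which contains $I$ in its interior and on which $R>0$. We split the real axis into three sets.

On $N$ the integrand is bounded uniformly in $s$, because $t^2-1$ divides $R_0-R$.

At the points outside $N$ where $R\geq R_0/2$, we have $|R_0-R|\leq R\leq2R_s$. There the integrand is bounded in absolute value by $2/(t^2-1)$, which is integrable outside $N$.

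On the remaining set $U=\{t\notin N\mid R<R_0/2\}$, the integrand is positive. As $s\to0$, it converges almost everywhere to a function which is at least
$$\frac{R_0}{2(t^2-1)R}.$$
The integral of this function over $U$ is infinite. Indeed, if $R$ has a real zero, then $U$ contains a neighborhood of that zero, and the function has a pole of order at least two there. If $\deg R\leq2n-2$, then $U$ contains all $t$ of large modulus, and there the function is bounded below by a positive constant.

By Fatou's lemma, $\frac d{ds}\Theta(R_s)\to+\infty$ as $s\to0$. Since $\Theta(R_s)$ is continuous at $s=0$, we get $\Theta(R_s)>\Theta(R)$ for small $s>0$. Thus $R$ is not a maximizer. \qed

\subsection{Proof of Proposition \ref{prop-range}}\label{app-range}

The $M$ critical points of $R_\varepsilon$ in $(-1,1)$ are alternately minima and maxima. By the signs computed in the proof of Lemma \ref{lem-alt}, the number of minima is
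$$\nu=\begin{cases}n-k&\text{if $k$ is even},\\ n-k-1&\text{if $k$ is odd}.\end{cases}$$

Choose a sequence $\varepsilon\to1$ along which $R_\varepsilon$ converges to a polynomial $R$ and each of the $M$ critical points converges. We have $R(\pm1)=1$. The critical values tend alternately to $0$ and to $\lim\beta>1$. Hence the limit points are distinct and lie in $(-1,1)$. Together with the zeros of order at least $m-1$ at $\pm1$, they give $2n-1$ zeros of the nonzero polynomial $R'$. So $\deg R=2n$, and $R'$ has no other zeros. The real zeros of $R$ are therefore exactly $\nu$ double zeros in $(-1,1)$, and $R$ has $n-\nu$ zeros in $\HH$.

Each real double zero is the limit of a zero of $R_\varepsilon$ in $\HH$, and the value of $\omega$ at this zero tends to $\pi$. At the other $n-\nu$ zeros in $\HH$, the function $\omega$ has positive limits. Consequently
$$2\Phi_{\max}\geq\nu\pi,$$
with strict inequality if $\nu<n$.

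For $k=0$ this gives $\Phi_{\max}\geq n\pi/2$. For $k\geq1$ it gives $\Phi_{\max}>(n-k-1)\pi/2$. Both assertions of the proposition follow. \qed

\end{document}
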